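\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm*}{Theorem}
\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pen}{\mathcal{P}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Existence and non-existence of volume-minimizing flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The volume of a unit vector field, or flow, on a closed Riemannian manifold is the mass of its graph in the unit tangent bundle.
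\begin{thm*}
Every closed oriented manifold of dimension $n\geq3$ with Euler characteristic zero has a nonempty open set of metrics for which no Lipschitz flow has least volume.
\end{thm*}
\noindent On the $n$-torus the metric can be chosen so that every rectifiable section of least mass jumps along a hypersurface. In the other direction, on every odd-dimensional spherical space form other than the sphere, of any radius, the flows of least volume are exactly the Hopf flows.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification:} 49Q15, 49Q20, 53C42, 53C12

\section*{Introduction}

H. Gluck and W. Ziller \cite{GZ} proposed to measure a flow on a Riemannian manifold $M$ by the volume of its graph in the unit tangent bundle $T_1M$, and they showed that the Hopf flows are the minimizers on the round $3$-sphere. The same is true on its quotients \cite{GM3}. On the higher-dimensional unit spheres the Hopf flows are unstable \cite{J,BGM}, and Pedersen \cite{P} conjectured that minimizing sequences there develop a singular point; see \cite{BCN,Ma} for lower bounds. On the nontrivial quotients of those spheres, Borrelli and Zoubir \cite{BZ} found that the Hopf flows are stable, which raises the question of whether they minimize. The subject is surveyed in \cite{GM}.

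For a general metric the first question is whether a minimizing flow exists. Johnson and Smith approached it by minimizing in a compact class of currents, the rectifiable sections, and then studying the regularity of the minimizer. The theorem of \cite{JS} is that some minimizer is a $C^1$ graph over an open dense set. In \cite{JS2} they went on to study isolated singular points, and stated that every compact $3$-manifold carries a $C^1$ volume-minimizing flow.

We show that the answer to the existence question is negative on every manifold of dimension at least three, so that this last statement does not hold. The failure persists under perturbation of the metric, and it extends to all critical points whose volume is less than a prescribed multiple of the infimum. We also show that the Gluck--Ziller theorem does extend to every odd dimension, on all spherical space forms which are not simply connected.

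The examples contain a neck whose cross-sections are small flat tori. The metric forces a flow of small volume to turn through a fixed angle in a thin layer. For each intermediate direction there is a best cross-section on which to pass through that direction, and we arrange that these cross-sections occur in the wrong order. A minimal submanifold would have to double back, and a graph cannot.

The closest earlier results concern the Dirichlet problem. Lawson and Osserman \cite{LO} found boundary data for the minimal surface system with no Lipschitz solution. Mooney and Savin \cite{MS} constructed least-area Cartesian currents in $\R^3\times\R^2$ with vertical, non-minimal portions. Jumps of minimizers of weighted functionals with linear growth go back to \cite{GMS}. For flows there are no boundary data or weights to choose, and the obstruction has to come from the Levi-Civita connection.

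Our results are as follows. Metrics are smooth, and the space of metrics has the $C^\infty$ topology.

\begin{main}\label{thm:non}
Let $M$ be a closed oriented manifold of dimension $n\geq3$, let $\mathcal C$ be a homotopy class of nowhere-zero vector fields on $M$, and let $\Lambda>1$. There is a nonempty open set of metrics on $M$ for which every stationary rectifiable section $T$ of $T_1M$ satisfies
\[
\M(T)>\Lambda\inf_{V\in\mathcal C}\Vol(V).
\]
For these metrics no Lipschitz flow minimizes volume, either in $\mathcal C$ or among all flows. Such a metric can be obtained by changing any given metric inside any given ball.
\end{main}

\begin{main}\label{thm:jump}
For each $n\geq3$ there is a metric on the $n$-torus for which every rectifiable section of least mass has a jump discontinuity along an $(n-1)$-torus. This least mass is the infimum of the volumes of smooth flows.
\end{main}

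\begin{main}\label{thm:hopf}
Let $M=\Sp^{2m+1}(r)/G$, where $m\geq1$, $r>0$, and $G\neq\{1\}$ is a finite group of isometries acting freely. Every integral cycle $T$ in $T_1M$ with $\pi_\#T=[M]$, and in particular the graph of every flow, satisfies
\[
\M(T)\geq(1+r^{-2})^m\,\Vol(M).
\]
Equality holds if and only if $T$ is the graph of a Hopf flow.
\end{main}

Theorem \ref{thm:non} does not exclude critical flows of arbitrarily large volume for a fixed metric. Theorem \ref{thm:jump} shows that the singular set of a minimizer can have dimension $n-1$; we prove no upper bound for that dimension.

\section{Definitions}

Let $M$ be a connected oriented Riemannian $n$-manifold, and give $\pi:T_1M\to M$ the Sasaki metric. A \emph{flow} is a unit vector field, smooth unless otherwise stated. Its volume $\Vol(V)$ is the mass $\M$ of its graph. We use \cite{Federer,Simon} for currents and varifolds.

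\begin{defn}
A \emph{rectifiable section} \cite{JS} is an integral $n$-cycle $T$ in $T_1M$ such that $\pi_\#T=[M]$ and the pull-back of the volume form of $M$ is nonnegative on the orienting $n$-vector $\vec T$, $\|T\|$-almost everywhere. It is \emph{stationary} if its associated varifold is stationary in $T_1M$.
\end{defn}

\begin{lem}\label{lem:stat}
Let $M$ be closed. The graph of $V$ is stationary if $V$ is a smooth critical point of $\Vol$, or if $V$ is a Lipschitz flow whose volume does not exceed that of any smooth flow homotopic to it.
\end{lem}

\begin{proof}
A diffeomorphism of $T_1M$ which is sufficiently $C^1$-close to the identity carries the graph of $V$ to the graph of a homotopic flow, which is smooth or Lipschitz as $V$ is. This proves the first case. In the second, mollification and dominated convergence show that $V$ also minimizes among homotopic Lipschitz flows.
\end{proof}

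Three standard facts will be needed.

\begin{enumerate}
\item[(A)] Integral varifolds of locally bounded mass, stationary for smoothly converging metrics, subconverge to an integral varifold which is stationary for the limit metric. If the ambient manifold is closed and the limit is a smooth closed submanifold of multiplicity one, then the varifolds are eventually smooth submanifolds which converge in $C^1$ \cite{Allard}.
\item[(B)] A stationary integral $1$-varifold is a locally finite union of geodesic segments with positive integer multiplicities \cite{AA}.
\item[(C)] A nonzero stationary integral $n$-varifold in a round sphere has at least the mass of a great $n$-sphere, with equality only for a great sphere. This is the monotonicity formula applied to the cone over the varifold \cite{Allard,Simon}.
\end{enumerate}

\section{Thin necks}

Set $k=n-1\geq2$ and $\T_\epsilon=\R^k/\epsilon\Z^k$. Let $S(t)$, $|t|\leq a$, be a smooth family of symmetric $k\times k$ matrices. Solve $\Phi'=S\Phi$, $\Phi(0)=I$, and set $f=\det\Phi$. The \emph{neck} determined by $S$ is
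\[
N_\epsilon=[-a,a]\times\T_\epsilon,\qquad g=dt^2+|\Phi(t)\,dx|^2 .
\]
Let $e_0=\partial_t$, and let $e_1,\dots,e_k$ be dual to the components of $\Phi\,dx$. Then $[e_0,e_i]=-Se_i$ and $[e_i,e_j]=0$. So the frame is parallel along $e_0$, and for $X$ tangent to the torus
\[
\nabla_Xe_0=SX,\qquad\nabla_Xe_i=-\langle SX,e_i\rangle e_0 .
\]
Write a unit vector in this frame as $V=(V_0,v)\in\Sp^k\subset\R\times\R^k$. The Sasaki metric is then
\[
dt^2+|\Phi\,dx|^2+|dV+K\Phi\,dx|^2,\qquad KX:=V_0\,SX-\langle SX,v\rangle e_0 .
\]

For a curve $\gamma=(t,V)$, the volume element of $\gamma\times\T_\epsilon$ is $f$ times the norm of $(\dot t\,\partial_t+\dot V)\wedge\bigwedge_i(e_i+Ke_i)$, where $e_i$ is horizontal and $Ke_i$, $\dot V$ are vertical. For a multiindex $J\subset\{1,\dots,k\}$ put $K_J=\bigwedge_{i\in J}Ke_i$. Expanding the product gives
\[
\M(\gamma\times\T_\epsilon)=\epsilon^k\,\ell(\gamma),
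\]
where $\ell$ is length in the metric
\begin{equation}\label{eq:h}
h=f^2\bigl(D\,dt^2+|dV|^2+Q\bigr),\qquad
D:=1+\sum_{J\neq\emptyset}|K_J|^2,\qquad Q:=\sum_{J\neq\emptyset}|K_J\wedge dV|^2 .
\end{equation}
This is the orbit-space metric of Hsiang and Lawson \cite{HL}. The sums do not depend on the orthonormal basis of $\R^k$. Note that $V\mapsto-V$ is an isometry of $h$.

\begin{defn}
A \emph{net} is a stationary integral $1$-varifold $\Gamma$ in $((-a,a)\times\Sp^k,h)$, with connected support, such that
\begin{equation}\label{eq:once}
\int_\Gamma\psi(t)\,|\dot t|\,ds=\int\psi(t)\,dt\qquad\text{for all }\psi\in C_c(-a,a).
\end{equation}
Here $ds$ is $h$-arclength, counted with multiplicity.
\end{defn}

By (\ref{eq:once}) a net meets almost every sphere $\{t\}\times\Sp^k$ in exactly one point, with multiplicity one. So $t$ is monotone along every simple path in it. A net may have segments which lie inside one of these spheres.

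\begin{prop}\label{prop:thin}
Suppose that every net has length greater than $c$. Then there are an $\epsilon>0$ and a neighborhood of $g$ such that, for each metric on $N_\epsilon$ in that neighborhood, every stationary rectifiable section over the interior of $N_\epsilon$ has mass greater than $c\,\epsilon^k$.
\end{prop}

\begin{proof}
Otherwise there are $\epsilon_j\to0$, metrics $g_j$ whose lifts to $[-a,a]\times\R^k$ converge smoothly to $g$, and $g_j$-stationary sections $T_j$ with $\M(T_j)\leq c\,\epsilon_j^k$. Identify the unit tangent bundles by rescaling vectors. The lifts of the $T_j$ are $\epsilon_j\Z^k$-periodic and have locally bounded mass. By (A) a subsequence converges to a stationary integral varifold, which is invariant under all translations in $x$. It is therefore a product $\Gamma\times\R^k$, where $\Gamma$ is an integral $1$-varifold of $h$-length at most $c$.

Let $Y$ be a compactly supported vector field on $(-a,a)\times\Sp^k$. Test stationarity with $\psi(x/L)Y$, for a bump function $\psi$, divide by $L^k$, and let $L\to\infty$. This shows that $\Gamma$ is stationary for $h$. Since the lifts are sections, each of them satisfies
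\[
\int\psi(t,x)\,|\langle dt\wedge dx,\vec T_j\rangle|\,d\|T_j\|=\int\psi\,dt\,dx .
\]
This identity passes to the varifold limit and gives (\ref{eq:once}).

The lifts also subconverge as currents, to $\gamma\times\R^k$, where $\gamma$ is a cycle supported in $\Gamma$ which projects onto $(-a,a)$ with degree one. By (B), the restriction of $\gamma$ to each component of $\Gamma$ is a cycle. By the constancy theorem one of these restrictions has nonzero degree. That component meets every sphere $\{t\}\times\Sp^k$, so it satisfies (\ref{eq:once}) by itself. It is a net of length at most $c$, which is a contradiction.
\end{proof}

\section{A neck with no short nets}\label{sec:neck}

Fix $0<\beta\leq1/40$. Set $\xi_-=e_1$ and $\xi_+=\cos\beta\,e_1+\sin\beta\,e_2$, and let $P_\pm$ be the orthogonal projection of $\R^k$ onto $\xi_\pm^\perp$. Fix a smooth function $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For large $R$ set
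\[
\mu=e^{-R},\qquad\tau=\mu^3,\qquad\sigma=t/\tau,\qquad a_0=\frac{\log R}{2(k-1)R},\qquad a=a_0+2\tau .
\]
Define $S$ by
\begin{align}
S&=\sigma I+\mu\,\chi(\sigma)\,e_2\otimes e_2&&\text{for }|\sigma|\leq R+1,\label{eq:inner}\\
S&=\pm\bigl(b\,P_\pm+c\,(I-P_\pm)\bigr)&&\text{for }\pm\sigma\geq R.\label{eq:outer}
\end{align}
Here $b(t)$ and $c(t)$ are smooth, take values in $[0,R+2]$, and equal $|\sigma|$ on the overlap. We require that
\begin{itemize}
\item $c=0$ for $|\sigma|\geq R+2$;
\item $b\geq R$ for $\tau R\leq|t|\leq a_0$, and $b=R$ for $\tau(R+2)\leq|t|\leq a_0$;
\item $b=0$ for $|t|\geq a_0+\tau$.
\end{itemize}

In this section constants depend only on $n$ and $\beta$, and limits are taken as $R\to\infty$. We write $A\ll B$ if $|A|\leq CR^CB$ for such a constant $C$. Since $f'=f\operatorname{tr}S$,
\begin{equation}\label{eq:f}
f=\bigl(1+O(\tau R^2)\bigr)\,e^{(k-1)R|t|}.
\end{equation}
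Thus $f\geq1/2$ and $\int_{-a}^af\,dt=O(R^{-1/2})$, while the integral of $Rf$ over each of the intervals $\tau R\leq\pm t\leq a_0$ tends to infinity.

\begin{lem}\label{lem:cheap}
For large $R$ there is a flow on $N_\epsilon$, of the form $\cos\alpha(t)\,e_1+\sin\alpha(t)\,e_2$, with $\alpha=0$ near $t=-a$ and $\alpha=\beta$ near $t=a$, whose volume is less than $2\beta\epsilon^k$.
\end{lem}

\begin{proof}
Let $\alpha$ increase from $0$ to $\beta$ within $|\sigma|\leq1/2$. Along this curve $h=f^2(1+|Sv|^2)(dt^2+d\alpha^2)$. We have $Sv=0$ for $|\sigma|\geq R+2$, and $|Sv|\leq\frac12+\mu$ where $\alpha$ varies. So the length is at most $\frac32\beta+O(R^{-1/2})+O(\tau R^2)$.
\end{proof}

Where $|\sigma|\leq1$, the weight $|Sv|^2$ in this proof is least at $\sigma=-\mu\sin^2\alpha$, which decreases as $\alpha$ increases. The next result shows that any short net would have to follow this curve.

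\begin{prop}\label{prop:nonet}
For large $R$, every net has length greater than $1/10$.
\end{prop}

\begin{proof}
Suppose that there are nets $\Gamma$ of length at most $1/10$ for a sequence $R\to\infty$. Since $f\geq1/2$, we have $|\dot t|,|\dot V|\leq2$, and the image of $\Gamma$ in $\Sp^k$ has diameter at most $1/5$. Choose a simple path $\gamma$ in $\Gamma$ from $t=-a_0$ to $t=a_0$. Along it $t$ is nondecreasing.

\step{Step 1: the two ends.}
Let $u=\langle V,\xi_+\rangle$ and $\tau R\leq t\leq a_0$. If $X\in\R^k$ is orthogonal to $\xi_+$, then by (\ref{eq:outer}) so is $KX=b(V_0X-\langle X,v\rangle e_0)$. Hence $|KX\wedge\dot V|\geq|KX||\dot u|$. The sum of $|KX|^2$ over an orthonormal basis of $\xi_+^\perp$ is
\[
b^2\bigl((k-1)V_0^2+|P_+v|^2\bigr)\geq R^2(1-u^2).
\]
Therefore
\[
h\geq f^2R^2(1-u^2)(dt^2+du^2).
\]
Consider the part of $\gamma$ with $\tau R\leq t\leq a_0$. The $dt$ term shows that the minimum of $1-u^2$ on it tends to $0$. The $du$ term shows that $\int\sqrt{1-u^2}\,|du|\to0$. So $u^2\to1$ uniformly on this part. The same argument applies to $\langle V,\xi_-\rangle$ for $-a_0\leq t\leq-\tau R$.

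Choose $\sigma_\pm$, with $\pm\sigma_\pm\in(R,R+1)$, so that $\Gamma$ meets $\{\sigma=\sigma_\pm\}$ only at one transverse interior point $(\tau\sigma_\pm,V_\pm)$ of a segment of multiplicity one. Both points lie on $\gamma$. Because of the diameter bound, after replacing $V$ by $-V$ if necessary we have $V_\pm\to\xi_\pm$.

The part $\Gamma_0$ of $\Gamma$ with $\sigma_-\leq\sigma\leq\sigma_+$ is connected. If $\nu_\pm$ are its outward unit tangents at the two ends, then for every vector field $Y$
\begin{equation}\label{eq:var}
\frac12\int_{\Gamma_0}\mathcal L_Yh\,ds=h(Y,\nu_+)+h(Y,\nu_-).
\end{equation}
Here and below, quadratic forms are evaluated on the unit tangent. On $\Gamma_0$ the matrix $S$ is given by (\ref{eq:inner}). There $f-1\ll\tau$ and $\partial_\sigma f\ll\tau$, and the coefficients of $D$ and $Q$, together with their first derivatives in $\sigma$ and $V$, are $\ll1$. By (\ref{eq:once}),
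\begin{equation}\label{eq:tdot}
\int_{\Gamma_0}\dot t^2\,ds\leq2\int_{\Gamma_0}|\dot t|\,ds\ll\tau .
\end{equation}

\step{Step 2: horizontal variations.}
Take $Y=\tau\phi(\sigma,V)\,\partial_t$. Then
\[
\mathcal L_Yh=\phi\,\partial_\sigma(f^2D)\,\dot t^2+\phi\,\partial_\sigma\bigl(f^2(|\dot V|^2+Q)\bigr)
+2f^2D\,\dot t\,\bigl(\phi_\sigma\dot t+\tau\phi_V\cdot\dot V\bigr).
\]
So (\ref{eq:var}) and (\ref{eq:tdot}) give
\begin{equation}\label{eq:balance}
\int_{\Gamma_0}\phi\,\partial_\sigma Q\,ds\ll\tau\,\|\phi\|_{C^1},
\end{equation}
where the norm is taken in the variables $(\sigma,V)$.

Write $Q=\sum_{j\geq1}Q_j$, where $Q_j\geq0$ collects the terms with $|J|=j$ and is homogeneous of degree $2j$ in $S$. Since $\sigma\,\partial_\sigma S=S+O(\mu)$, Euler's relation gives $\sigma\,\partial_\sigma Q-\sum2jQ_j\ll\mu$. Taking $\phi=\sigma$ in (\ref{eq:balance}), we obtain
\begin{equation}\label{eq:Q}
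\int_{\Gamma_0}Q\,ds\ll\mu .
\end{equation}

\step{Step 3: vertical variations.}
Let $w$ be the component of $V$ orthogonal to the plane spanned by $V_-$ and $V_+$. Let $Y$ be the gradient of $\frac12|w|^2$ on the round sphere; it vanishes at both ends of $\Gamma_0$. Since $Q$ is the sum of squares in (\ref{eq:h}), we have $\mathcal L_YQ\ll\sqrt Q$, and the integral of this term tends to $0$ by (\ref{eq:Q}). The Hessian of $\frac12|w|^2$ is $|\dot w|^2-|w|^2|\dot V|^2$. Hence (\ref{eq:var}) and (\ref{eq:tdot}) give
\[
\int_{\Gamma_0}|\dot w|^2ds=\int_{\Gamma_0}|w|^2|\dot V|^2ds+o(1)\leq\tfrac25\sup|w|^2+o(1).
\]
Since $\Gamma_0$ is connected and $w$ vanishes at its ends, $\sup|w|^2\leq\frac1{10}\int|\dot w|^2ds$. So both quantities tend to $0$. The plane of $V_\pm$ converges to that of $e_1,e_2$, and therefore
\begin{equation}\label{eq:equator}
\int_{\Gamma_0}\delta\,ds\to0,\qquad\text{where }\delta:=|V_0|+|\dot V_0| .
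\end{equation}

\step{Step 4: the net doubles back.}
Each $Q_j$ is a polynomial in $(S,V,\dot V)$. When $V_0=\dot V_0=0$ we have $Q_1=|Sv|^2|\dot V|^2$, and $Q_j=0$ for $j\geq2$. Set
\[
y:=\sigma/\mu+v_2^2 .
\]
For $|\sigma|\leq1$ we have $\partial_\sigma S=I$ and $|S|=O(\mu(1+|y|))$, so
\[
\partial_\sigma Q=2\langle Sv,v\rangle|\dot V|^2+O(|S|\delta)=2\mu\,y\,|\dot V|^2+O\bigl(\mu(1+|y|)\delta\bigr).
\]
Use $\phi=\chi(2\sigma)\,y/(1+y^2)$ in (\ref{eq:balance}), and divide by $\mu$. Since $\|\phi\|_{C^1}=O(1/\mu)$ and $\tau=\mu^3$, (\ref{eq:equator}) gives
\[
\int_{\Gamma_0}\chi(2\sigma)\frac{y^2}{1+y^2}|\dot V|^2ds\to0 .
\]
For $|\sigma|\geq1/2$ we have $S/\sigma=I+O(\mu)$, so
\[
|\dot V|^2=Q_1/\sigma^2+O(\mu+\delta)\leq4Q+O(\mu+\delta).
\]
The integral of $|\dot V|^2$ over this part of $\Gamma_0$ tends to $0$, by (\ref{eq:Q}) and (\ref{eq:equator}). Adding the two parts and using the Cauchy--Schwarz inequality,
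\begin{equation}\label{eq:valley}
\int_{\Gamma_0}\min(|y|,1)\,|\dot V|\,ds\to0 .
\end{equation}

Let $d=\sin^2\beta$. Along $\gamma\cap\Gamma_0$ the function $v_2^2$ runs from $o(1)$ to $d+o(1)$. Before it first reaches $d/4$, the vector $V$ travels a distance which is bounded below. By (\ref{eq:valley}) this initial arc contains a point with $y=o(1)$, and there $\sigma/\mu\geq-d/4-o(1)$. In the same way, the final arc, after $v_2^2$ last equals $3d/4$, contains a point with $\sigma/\mu\leq-3d/4+o(1)$. This is impossible, because $\sigma$ is nondecreasing along $\gamma$.
\end{proof}

From now on $R$ is fixed, so large that Lemma \ref{lem:cheap} and Proposition \ref{prop:nonet} hold.

\section{Non-existence of minimizers}

Since $S$ vanishes near $t=\pm a$, the metric of the neck and the flow of Lemma \ref{lem:cheap} extend smoothly by reflection across either end. Repeated reflection gives a chain of $2q$ isometric copies of $N_\epsilon$. Near both ends of the chain the metric is $dt^2+|\Phi(-a)dx|^2$ and the flow is $e_1$.

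\begin{proof}[Proof of Theorem \ref{thm:non}]
Take $\beta=1/(40\Lambda)$, and take $\epsilon$ from Proposition \ref{prop:thin} with $c=1/10$. Embed $D^2\times T^{k-1}$ in the given ball, and identify its boundary $\Sigma$ with $\T_\epsilon$, so that rotations of the circle factors become translations. Change the given metric inside the ball so that it is $dt^2+|\Phi(-a)dx|^2$ near $\Sigma$.

We claim that $\mathcal C$ contains a flow $W$ which equals $e_1$ near $\Sigma$. On $\Sigma$, the field $e_1$ is homotopic to the field tangent to a circle factor of $T^{k-1}$, which extends over $D^2\times T^{k-1}$ without zeros. So in a trivialization of $TM$ over the ball, both $e_1$ and any member of $\mathcal C$ give maps $\Sigma\to\Sp^k$ of degree zero. These are homotopic by Hopf's theorem, and the claim follows by homotopy extension.

Cut $M$ along $\Sigma$ and insert a chain of $2q$ necks. This gives a metric on $M$ which has been changed only inside the ball. Extend $W$ over the chain by the flow of Lemma \ref{lem:cheap}. Shrinking $\alpha$ to $0$ shows that the resulting flow belongs to $\mathcal C$. Its volume is at most $\Vol(W)+4q\beta\epsilon^k$, where $\Vol(W)$ does not depend on $q$. For large $q$ we therefore have
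\[
\inf_{V\in\mathcal C}\Vol(V)<8q\beta\epsilon^k=\frac{q\,\epsilon^k}{5\Lambda},
\]
and this inequality persists for nearby metrics.

For all sufficiently near metrics, Propositions \ref{prop:thin} and \ref{prop:nonet} apply to each of the $2q$ necks. So every stationary rectifiable section has mass greater than $q\,\epsilon^k/5$. This is the required inequality. The statement about minimizers follows from Lemma \ref{lem:stat}.
\end{proof}

\section{Penalty method}

Let $M_\epsilon=(\R/4a\Z)\times\T_\epsilon$ be the double of the neck of \S\ref{sec:neck}, and let $\mathcal X=(\R/4a\Z)\times\Sp^k$, with the corresponding metric $h$. To prove Theorem \ref{thm:jump} we show that, for small $\epsilon$, the minimizing sections are invariant under the torus.

We use the penalty functional of \cite{JS}, with a fixed parameter $A$. For an integral cycle $T$ with $\pi_\#T=[M_\epsilon]$, set
\[
\F(T):=\M(T)+A\,\Pen(T),\qquad
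\Pen(T):=\int|\langle dt\wedge dx,\vec T\rangle|\,d\|T\|-4a\epsilon^k .
\]
Then $\Pen(T)\geq0$, with equality exactly when $T$ is a rectifiable section. For an integral $1$-cycle $\gamma$ in $\mathcal X$ of degree one over $\R/4a\Z$, set
\[
\F_1(\gamma):=\ell(\gamma)+A\,\Pen_1(\gamma),\qquad\Pen_1(\gamma):=\int_\gamma|dt|-4a ,
\]
so that $\F(\gamma\times\T_\epsilon)=\epsilon^k\F_1(\gamma)$. Both functionals are lower semicontinuous and attain their minima. Let $\ell_0=\min\F_1$. By Lemma \ref{lem:cheap}, $\ell_0<4\beta\leq1/10$.

We will use the multiplier rule twice. If a curve minimizes $\int L+A\int|\dot t|$, with $L$ smooth near its velocities, then it is a critical point of $\int L+\int\lambda\dot t$ for some measurable function $\lambda$ with
\begin{equation}\label{eq:mult}
|\lambda|\leq A,\qquad\lambda\dot t=A|\dot t| .
\end{equation}
This follows from the Hahn--Banach theorem, since (\ref{eq:mult}) describes the subdifferential of $A\|\cdot\|_{L^1}$.

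\begin{lem}\label{lem:curve}
If $A$ is large, every minimizer $\gamma$ of $\F_1$ is a simple closed $C^{1,1}$ curve along which $t$ is nondecreasing. It contains an arc on which $t$ is constant.
\end{lem}

\begin{proof}
For large $A$ we have $\Pen_1(\gamma)<4a$. Decompose $\gamma$ into simple closed curves. One of them has degree one and the others have degree zero, so by minimality there are no others.

Replace a lift of $t$ by its running maximum $t^*$. Then $0\leq t^*-t\leq\Pen_1(\gamma)$ and $0\leq\dot t^*\leq|\dot t|$. Since $h$ has no mixed terms, the length increases by at most $C\,\Pen_1(\gamma)$, with $C$ independent of $A$, while the penalty drops to zero. So $\Pen_1(\gamma)=0$ when $A>C$.

Parametrize $\gamma$ by arclength. By the multiplier rule, the momenta in $V$ and the momentum $p=f^2D\,\dot t+\lambda$ in $t$ are Lipschitz. By (\ref{eq:mult}), $\lambda$ is the truncation of $p$ to $[-A,A]$. Hence $\lambda$, $\dot t$ and $\dot V$ are Lipschitz.

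If $t$ were constant on no arc, then $\lambda=A$ on a dense set, and so everywhere. Then $\gamma$ would be a geodesic. Its part over $(-a,a)$ would be a net of length less than $1/10$, contrary to Proposition \ref{prop:nonet}.
\end{proof}

Fix such an $A$. The next proof uses the BV carrier of a current, as in \cite{Bombieri,JS}, and a local comparison of masses in the spirit of White \cite{White}.

\begin{prop}\label{prop:sym}
For small $\epsilon$, every minimizer of $\F$ is $\gamma\times\T_\epsilon$ for some minimizer $\gamma$ of $\F_1$.
\end{prop}

\begin{proof}
Let $T=T_\epsilon$ be minimizers, for any sequence $\epsilon\to0$. It suffices to prove the conclusion along a subsequence. Constants will be independent of $\epsilon$.

\step{Step 1: convergence of supports.}
We have $\F(T)\leq\epsilon^k\ell_0$. So the lifts of $T$ subconverge to a cycle $\gamma\times\R^k$. By lower semicontinuity $\gamma$ minimizes $\F_1$, and $\epsilon^{-k}\M(T)\to\ell(\gamma)$. In particular the lifts also converge as varifolds.

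Suppose that the projection of $\operatorname{spt}T$ to $\mathcal X$ contains a point at distance at least $2r$ from $\gamma$, where $r$ is small and fixed. Let $m(\rho)>0$ be the mass of $T$ over the ball of radius $\rho$ about that point. Then $m(r)=o(\epsilon^k)$. So for any fixed $c>0$, and small $\epsilon$, we have $m'(\rho)<c\,\epsilon^k$ on at least half of $(0,r)$.

For almost all such $\rho$, and $c$ small, the slice of $T$ bounds a chain over the ball with mass at most $Cm'(\rho)^{n/k}$. This is the isoperimetric inequality for cycles of small mass, applied after rescaling by $1/\epsilon$. Substituting this chain does not change the degree of $T$ over $M_\epsilon$, and the integrand of $\F$ is comparable to that of $\M$. By minimality $m\leq C(m')^{n/k}$, that is, $(m^{1/n})'\geq1/C$. Integration gives $m(r)\geq r^n/C$, which is a contradiction. Thus the projection of $\operatorname{spt}T$ lies within $o(1)$ of $\gamma$.

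\step{Step 2: the average curve.}
Take normal coordinates $(s,z)$, $s\in S^1$, $z\in\R^k$, for the product metric $dt^2+|dV|^2$ about a mollification of $\gamma$. In these coordinates $\gamma$ is the graph of a $C^{1,1}$ function $z_0(s)$, and $t$ is affine in $z$:
\[
t=t_0(s)+l(s)\cdot z .
\]
The projection of $T$ to the variables $(s,x)$ has degree one. Define its BV carrier $u$, and the average $\bar z$ of $u$, by
\[
\int\psi\,u\,ds\,dx=T(\psi\,z\,ds\wedge dx)\quad\text{for all }\psi(s,x),\qquad
\bar z(s)=\epsilon^{-k}\int_{\T_\epsilon}u\,dx .
\]
Since $\partial T=0$, for $\psi=\psi(s)$ supported in a short interval we have
\[
\epsilon^k\int\psi'\,t(s,\bar z)\,ds=-T(\psi\,dt\wedge dx).
\]
Hence, with $\Pen_1$ defined on BV functions by total variation,
\begin{equation}\label{eq:jensen}
\epsilon^k\,\Pen_1(\bar z)\leq\Pen(T).
\end{equation}
In the same way, the variation of $\bar z-z_0$ is at most $\epsilon^{-k}\int|\langle d(z-z_0)\wedge dx,\vec T\rangle|\,d\|T\|$, which tends to $0$ by varifold convergence. Its $L^1$ norm tends to $0$ by Step 1. So $\bar z\to z_0$ uniformly.

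\step{Step 3: a regular curve near the average.}
Let $L(s,z,\dot z)$ be the integrand for the $h$-length of a graph. Choose a smooth convex function $\Theta(\dot z)\geq0$ which vanishes for $|\dot z|\leq\sup|\dot z_0|+1$ and has Hessian $I$ for large $|\dot z|$. Then $\widetilde L=L+\Theta$ is uniformly convex in $\dot z$. For a constant $B$, to be chosen later, let $z_1$ minimize
\[
\F_1(z)+\int\Theta(\dot z)\,ds+B\int|z-\bar z|^2ds
\]
among $H^1$ functions within a small fixed uniform distance of $z_0$. Since $\F_1(z_1)\geq\F_1(z_0)$, comparison with $z_0$ shows that $z_1-\bar z\to0$ in $L^2$ and that $z_1$ is bounded in $H^1$. So $z_1\to z_0$ uniformly. For small $\epsilon$ the distance constraint is inactive and $B|z_1-\bar z|\leq1$.

We claim that, for small $\epsilon$, the function $z_1$ is bounded in $C^{1,1}$ by a constant independent of $B$. By the multiplier rule,
\[
p=\widetilde L_{\dot z}+\lambda\,l\qquad\text{satisfies}\qquad\dot p=L_z+\lambda\,\dot l+2B(z_1-\bar z).
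\]
The $H^1$ bound shows that $p$ is bounded. Then $\dot z_1$ is bounded, and $p$ is Lipschitz. Near the zeros of $l$, the derivative $\dot t$ keeps one sign, so $\lambda$ is locally constant and $\dot z_1$ is Lipschitz there.

Away from the zeros of $l$, let $\Delta$ denote the difference of values at two nearby parameters. We have
\[
|\Delta\lambda|\leq C(|\Delta\dot z_1|+|\Delta s|),\qquad
l\cdot\Delta\dot z_1=\Delta\dot t+O(|\Delta s|),\qquad\Delta\lambda\,\Delta\dot t\geq0 .
\]
Multiplying $\Delta p=O(|\Delta s|)$ by $\Delta\dot z_1$ and using convexity gives
\[
|\Delta\dot z_1|^2\leq C|\Delta s|\,(|\Delta\dot z_1|+|\Delta s|).
\]
This proves the claim. Consequently $z_1\to z_0$ in $C^1$, and $\Theta$ vanishes near the values of $\dot z_1$.

Write the first variation of $\ell$ at $z_1$, in the direction $\eta$, as $\int H\cdot\eta\,ds$, with $H$ bounded. From now on let $\eta=\bar z-z_1$. Varying $z_1$ towards mollifications of $\bar z$, using the convexity of $\Pen_1$ in $z$, and passing to the limit, we obtain
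\begin{equation}\label{eq:vi}
\int H\cdot\eta\,ds+A\,\Pen_1(\bar z)-A\,\Pen_1(z_1)\geq2B\int|\eta|^2ds .
\end{equation}

\step{Step 4: expansion of the mass.}
Replace the coordinate $z$ by $\zeta=z-z_1(s)$. Let $\xi$ be the unit $n$-vector tangent to the level sets of $\zeta$, and let $\omega$ be the dual form, for the Sasaki metric. Set
\[
\vartheta=|\vec T-\xi|,\qquad E=\frac12\int\vartheta^2\,d\|T\|,\qquad\text{so that}\qquad\M(T)=T(\omega)+E .
\]
Let $\kappa$ be the homotopy operator of the radial contraction in $\zeta$. Since $T$ is a cycle of degree one over $\{\zeta=0\}$,
\[
T(\omega)=\epsilon^k\ell(z_1)+T(\kappa\,d\omega).
\]
Along $\{\zeta=0\}$ the first variations of mass and of $\int\omega$ agree. So the coefficient of $ds\wedge dx$ in $\kappa\,d\omega$ is $H\cdot\zeta+O(|\zeta|^2)$. Every other term has coefficient $O(|\zeta|)$ and contains a factor $d\zeta^i$, so its value on $\vec T$ is $O(|\zeta|\vartheta)$. Hence
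\begin{equation}\label{eq:taylor}
\M(T)\geq\epsilon^k\Bigl(\ell(z_1)+\int H\cdot\eta\,ds\Bigr)+\frac E2-C\int|\zeta|^2d\|T\| .
\end{equation}
This computation applies directly when $z_1$ is smooth, with $C$ depending on its $C^2$ norm. The inequality follows for $C^{1,1}$ functions by mollification.

\step{Step 5: a Poincar\'e inequality.}
Fix $c>0$ so small that $\langle ds\wedge dx,\vec T\rangle\geq c$ wherever $\vartheta<c$. Call $(s,x)$ \emph{good} if $T$ has exactly one sheet over it, with multiplicity one and with $\vartheta<c$. The mass of $T$ on $\{\vartheta\geq c\}$ is at most $CE$. Over almost every $(s,x)$ the number of positive sheets exceeds the number of negative sheets by one. So the set of points which are not good has measure at most $CE$, and the mass of $T$ over it is also at most $CE$.

The carrier of $T$ in the coordinate $\zeta$ is $\widetilde u=u-z_1$, and its average over the torus is $\eta$. Since $\partial T=0$, the measure $|D_x\widetilde u|$ is bounded by the projection of $C\vartheta\|T\|$. It is thus bounded by a function of $L^2$ norm at most $C\sqrt E$, plus a measure of mass at most $CE$.

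On each torus, $|\widetilde u-\eta|$ is bounded by the convolution of $|D_x\widetilde u|$ with the kernel $C|x|^{1-k}$, whose $L^1$ norm is $O(\epsilon)$. Therefore
\[
|\widetilde u|\leq|\eta|+U_1+U_2,\qquad\int U_1^2\leq C\epsilon^2E,\qquad\int U_2\leq C\epsilon E .
\]
Let $r_\epsilon=\sup_{\operatorname{spt}T}|\zeta|$, which tends to $0$. Over the good set $\zeta=\widetilde u$, and so $|\zeta|^2\leq C(|\eta|^2+U_1^2+r_\epsilon U_2)$. The rest of $T$ contributes at most $Cr_\epsilon^2E$ to the integral of $|\zeta|^2$. Thus
\begin{equation}\label{eq:poincare}
\int|\zeta|^2d\|T\|\leq C\epsilon^k\int|\eta|^2ds+o(1)\,E .
\end{equation}

Combining (\ref{eq:jensen})--(\ref{eq:poincare}), we find that for small $\epsilon$
\[
\epsilon^k\ell_0\geq\F(T)\geq\epsilon^k\F_1(z_1)+\epsilon^k(2B-C)\int|\eta|^2ds+\frac E4,
\]
where $C$ is independent of $B$. Take $B=C$. Then $z_1$ minimizes $\F_1$, and $\eta=0$ and $E=0$. By (\ref{eq:poincare}) and the constancy theorem, $T$ is the product of the graph of $z_1$ with $\T_\epsilon$.
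\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Take $M_\epsilon$ with $\epsilon$ small. By Lemma \ref{lem:curve} and Proposition \ref{prop:sym}, the minimizers of $\F$ are rectifiable sections. Since $\F=\M$ on sections, they are exactly the sections of least mass.

Each of them is $\gamma\times\T_\epsilon$, where $\gamma$ contains a maximal arc on which $t$ equals some constant $t_1$. The ends of this arc are distinct, because $\gamma$ is simple. They are the one-sided limits of the section along $\{t_1\}\times\T_\epsilon$.

Finally, parametrize $\gamma$ by $s\in[0,1]$, and replace $t(s)$ by $(1-\theta)t(s)+4a\theta s$. For $\theta>0$ this gives a $C^1$ flow, whose volume tends to the least mass as $\theta\to0$. Mollification gives smooth flows with the same property.
\end{proof}

\section{Spherical space forms}

Let $n=2m+1$ and $M=\Sp^n(r)/G$. A \emph{Hopf flow} on $M$ is one which is induced by $x\mapsto Jx/r$, where $J$ is an orthogonal complex structure on $\R^{n+1}$ commuting with $G$. Such a $J$ always exists, by the classification of space forms \cite{Wolf}; see also \cite{BZ}.

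We embed $T_1M$ in a larger space form, in which a section represents a nonzero torsion class. The monotonicity formula then takes the place of a calibration. This use of monotonicity goes back to Fomenko's work on projective subspaces \cite{Fomenko}. The minimality of a projective plane was applied to singular vector fields on $\Sp^2$ in \cite{BGM2}.

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
Let $\rho=\sqrt{1+r^2}$, and write
\[
T_1\Sp^n(r)=\{(x,v):|x|=r,\ |v|=1,\ \langle x,v\rangle=0\}\subset\Sp^{2n+1}(\rho).
\]
The form $\theta=\langle dx,v\rangle=-\langle x,dv\rangle$ has norm one in the Sasaki metric, and the Euclidean metric is the Sasaki metric plus $\theta^2/r^2$. So the mass $\M_E$ for the Euclidean metric satisfies
\begin{equation}\label{eq:compare}
\M_E(T)\leq\frac\rho r\,\M(T).
\end{equation}
Equality holds when $T$ is tangent to the dual vector field of $\theta$, which is the geodesic spray.

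The group $G$ acts freely and diagonally on $\Sp^{2n+1}(\rho)$, so $T_1M$ is a submanifold of $Y=\Sp^{2n+1}(\rho)/G$. Shrinking $v$ to $0$ and normalizing shows that $T$ is homologous in $Y$ to $M_1=\{v=0\}/G$.

This class is nonzero in $H_n(Y;\Z)$. Indeed, suppose that $M_1$ bounds a chain, which we take transverse to $\{x=0\}/G$. The lift of this chain is bounded by the great sphere $\{v=0\}$. Its intersection number with the great sphere $\{x=0\}$ is therefore their linking number, which is $\pm1$. It is also a multiple of $|G|$, since $G$ acts freely and preserves all the orientations. This is impossible.

The class contains an integral cycle $Z\neq0$ of least mass in $Y$. Its lift is a stationary integral varifold in $\Sp^{2n+1}(\rho)$. By (C),
\[
|G|\,\M_E(T)\geq|G|\,\M_E(Z)\geq\rho^n\,\Vol(\Sp^n(1)).
\]
Together with (\ref{eq:compare}), this gives $\M(T)\geq(\rho/r)^{n-1}\Vol(M)$, which is the stated bound.

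If equality holds, then $T$ itself minimizes in $Y$, and by (C) its lift is a great sphere. This sphere spans an $(n+1)$-plane on which $|x|=r|v|$ and $\langle x,v\rangle=0$. That plane is the graph of $J/r$, with $J$ orthogonal and skew-symmetric. It is $G$-invariant, so $J$ commutes with $G$.

Conversely, the graph of $x\mapsto Jx/r$ is a great sphere which is tangent to the geodesic spray. So a Hopf flow gives equality at each step.
\end{proof}

Together with Theorem \ref{thm:non}, the following corollary shows that on each of these manifolds both existence and non-existence hold for open sets of metrics.

\begin{cor}
For every metric sufficiently near that of a space form in Theorem \ref{thm:hopf}, there is a smooth flow of least volume, and every rectifiable section of least mass is the graph of such a flow.
\end{cor}

\begin{proof}
Let $g_j$ converge to the metric of constant curvature, and let $T_j$ have least $g_j$-mass among all integral cycles with $\pi_\#T_j=[M]$. By Theorem \ref{thm:hopf}, a subsequence converges, together with its mass, to the graph of a Hopf flow. By (A), the $T_j$ in this subsequence are eventually graphs of smooth flows. So for all sufficiently near metrics, every minimizer among cycles is such a graph. These are then also the minimizers among rectifiable sections.
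\end{proof}

\end{document}
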